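# Average-cost policy optimization: one stabilizing policy is enough

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how fast policy iteration (PI) and natural policy gradient (NPG) converge for average-cost Markov decision processes with infinitely many states and unbounded costs. Only the initial policy is assumed to be stabilizing. Under a detectability condition, we transform the problem into a total-cost problem with a nonnegative kernel, in a way that leaves the iterates of both algorithms unchanged. The error of PI is then bounded by the initial error transported along the optimal closed loop. This yields polynomial and geometric rates, which an example shows to be tight. For NPG, we bound the sum of all optimality gaps under any constant step size, and we obtain geometric convergence under increasing step sizes. Finally, we verify the conditions for subcritical queueing networks with linear holding costs. On these networks, PI converges geometrically, and the gap of NPG after $i$ iterations is $o(1/i)$ or geometric, depending on the step sizes. To our knowledge, no rate was available for PI, and the best one for NPG was $O(1/\sqrt i)$.

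## I. Introduction

Policy iteration (PI) [2] and its smoothed version, natural policy gradient (NPG) [3], are the basic methods for improving a feedback law from its evaluated cost. They also underlie the learning algorithms now applied to queueing networks [4]. Such networks have infinitely many states, unbounded costs and no discount factor, and reasonable-looking policies can destabilize them [5]. Three questions arise in this setting: (i) whether the iterates remain stabilizing; (ii) how fast PI converges; (iii) how fast NPG converges, and for which step sizes. We review them in turn.

The first question is the best understood. Meyn [6] proved that, for norm-like costs, PI started from a stabilizing policy generates stabilizing policies whose relative value functions are nearly decreasing. Related bounds for NPG appear in [7].

Much less is known about the second. The analysis in [6] gives no rate, and it needs further conditions to identify the limit as optimal. PI can indeed have a suboptimal limit, see the discussion in [8]. Other works impose stability on all policies [9]. In particular, the reductions to discounted problems in [10], [11] require a bound on return times that holds for every policy, which fails for networks. Some structure is necessary, since PI can take exponentially many iterations even on finite deterministic models [12].

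As for the third question, discounted NPG has rate $O(1/i)$ with constant steps and a geometric rate with increasing steps [13], [14], [15]. See [16], [17] for recent average-reward results and [18] for a framework with unbounded costs. For queueing models, the best rate we know is the $O(1/\sqrt i)$ bound of Grosof, Maguluri and Srikant [7]. It uses state-dependent step sizes and is applied to generalized switches initialized with MaxWeight. The same order is obtained in [19], with inexact evaluation, under a drift condition common to all policies considered.

Our approach comes from the analysis of deterministic total-cost PI by Granzotto et al. [1]. There, detectability and the monotonicity of the value functions give a stability certificate that does not depend on the iteration. The error after $i$ iterations is bounded by the initial error, evaluated $i$ steps along an optimal trajectory, so that stability does the work of a discount factor. This argument does not apply directly to average costs, because relative value functions are not monotone.

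We remove this obstacle by an exact change of variables, built from the storage function of the detectability condition. It turns the average-cost problem into a total-cost problem on which PI and NPG generate the same policies as before. The rate of PI is then governed by how fast the optimal closed loop forgets the initial relative value function, and the estimates of [13]–[15] can be adapted to NPG. For networks, we prove in addition that the optimal closed loop empties in a time with exponential tails. This answers the three questions for subcritical networks, including multi-hop ones. Policy evaluation is exact throughout.

Section II introduces the model. PI and NPG are analyzed in Sections III and IV, and networks in Section V. Section VI concludes. Proofs are collected in the appendices.

## II. Preliminaries

### A. Notation

All functions are measurable, and $0\cdot\infty=0$. Inequalities hold pointwise for functions and componentwise for vectors. We write $\nu(f)=\int f\,d\nu$, and call $f\ge0$ *$\nu$-finite* if it is finite everywhere and $\nu(f)<\infty$. A sequence *decays geometrically* if it is bounded by $C\theta^i$ for some $\theta<1$. The letter $C$ denotes constants that depend on neither the state nor the iteration.

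### B. Plant model and cost function

The state lies in a standard Borel space $\mathcal X$. At state $x$, the action is chosen in a nonempty subset $A(x)$ of a finite set $A$, where $A(x)$ depends measurably on $x$. The stage cost is $c(x,a)\in[0,\infty)$, and the next state has law $P(x,a,\cdot)$. We wish to minimize
$$\limsup_{N\to\infty}\frac1N\,\mathbb E\sum_{k<N}c(X_k,A_k).$$

Unless stated otherwise, a policy is a stationary randomized law $\pi(a|x)$. For a function $f(x,a)$, let $f_\pi(x)=\sum_a\pi(a|x)f(x,a)$. We define $K_\pi$ likewise for a kernel $K(x,a,\cdot)$.

Fix a probability measure $\nu$ and a function $s(x,a)\in[0,1]$ such that
$$Q(x,a,\cdot):=P(x,a,\cdot)-s(x,a)\,\nu\ \ge\ 0 .$$
With probability $s(x,a)$ the system *regenerates*, that is, its next state is drawn from $\nu$ [20]. If $\tau\ge1$ is the first regeneration time, then $\mathbb E^\pi_x[f(X_k);\tau>k]=Q_\pi^kf(x)$. On a countable space, one may take $\nu=\delta_0$ and $s(x,a)=P(x,a,\{0\})$, so that $\tau$ is the return time to a state $0$.

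**Definition 1.** A policy $\pi$ is *stabilizing* if $\sum_{k\ge0}Q_\pi^k(1+c_\pi)$ is $\nu$-finite. □

For such a policy, set
$$t^\pi=\sum_{k\ge0}Q_\pi^k1,\qquad \mu^\pi=\frac{\sum_{k\ge0}\nu Q_\pi^k}{\nu(t^\pi)},\qquad \eta^\pi=\mu^\pi(c_\pi),\qquad h^\pi=\sum_{k\ge0}Q_\pi^k(c_\pi-\eta^\pi).$$
Here $t^\pi$ is the mean regeneration time, $\mu^\pi$ is the invariant law, and $\eta^\pi$ is the average cost from every initial state. The relative value function $h^\pi$ satisfies $\nu(h^\pi)=0$ and Poisson's equation $h^\pi+\eta^\pi=c_\pi+P_\pi h^\pi$. We write $q^\pi=c+Ph^\pi$. A subscript $i$ refers to the policy $\pi_i$.

## III. Policy iteration

### A. The algorithm

> **Algorithm 1 (PI).** Given $\pi_0$, repeat for $i=0,1,\dots$
> 1. *Evaluation:* compute $\eta_i$, $h_i$ and $q_i$.
> 2. *Improvement:* choose $\pi_{i+1}(\cdot|x)$ supported on $\operatorname{argmin}_{a\in A(x)}q_i(x,a)$.

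### B. Desired properties

We seek two properties:

- *recursive stability*: every $\pi_i$ is stabilizing, with bounds independent of $i$;
- *near-optimality*: the gap between $\eta_i$ and the optimal cost has an explicit bound that vanishes at a known rate.

### C. Standing assumptions

**Standing Assumption 1 (SA1).** The policy $\pi_0$ is stabilizing. □

**Standing Assumption 2 (SA2).** There exist $\bar\eta>\eta_0$, $C_W>0$ and a $\nu$-finite function $W\ge0$ such that, for all $x$ and $a\in A(x)$,
$$\ell(x,a):=c(x,a)-\bar\eta+W(x)-QW(x,a)\ge0,\qquad W(x)\le C_W\big(1+\ell(x,a)\big).\tag{1}$$
□

The first inequality reads $QW-W\le-\bar\eta+c$. It is a stochastic form of the detectability condition in [1], [21]: the system cannot avoid regeneration for long without paying for it. The second inequality is automatic when $W$ is bounded. SA2 allows unstable policies, and the algorithms use neither $W$ nor $\bar\eta$.

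**Remark 1.** Let $K=\{x:\min_ac(x,a)<\bar\eta\}$. Suppose that the expected number of visits to $K$ before $\tau$ is bounded over all initial states and all history-dependent policies. Then SA2 holds with $W(x)$ equal to $\bar\eta$ times the supremum of this number from $x$, since $W\ge\bar\eta1_K+QW$. This is a condition of the type used in [6] for norm-like costs. □

### D. Results

*1) An equivalent total-cost problem.* Let $w=\nu(W)$, which is positive by Appendix A. Define
$$M(x,a,\cdot)=Q(x,a,\cdot)+\frac{\ell(x,a)}{w}\,\nu,\qquad z^\pi=\sum_{k\ge0}M_\pi^k1 .\tag{2}$$
Thus $z^\pi$ is the total cost of $\pi$ for a unit stage cost and the kernel $M$. This kernel is nonnegative, but its mass may exceed one.

**Proposition 1.** The function $z^\pi$ is $\nu$-finite if and only if $\pi$ is stabilizing and $\eta^\pi<\bar\eta$. In that case,
$$z^\pi=\frac{h^\pi+W}{\bar\eta-\eta^\pi}\ge t^\pi,\qquad \nu(z^\pi)=\frac{w}{\bar\eta-\eta^\pi},\tag{3}$$
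$$1+Mz^\pi(x,a)=\frac{q^\pi(x,a)-\eta^\pi+W(x)}{\bar\eta-\eta^\pi}.\tag{4}$$
□

By (3), the single function $z^\pi$ encodes both $\eta^\pi$ and $h^\pi$. By (4), $q^\pi$ and $Mz^\pi$ rank the actions identically. Algorithm 1 is therefore exactly PI for the total cost (2).

**Proposition 2.** There is a deterministic stabilizing policy $\pi^\star$, whose associated objects we mark with a star, such that:

1. no history-dependent policy has an average cost below $\eta^\star$;
2. $h^\star+\eta^\star=\min_aq^\star(\cdot,a)$;
3. $z^\star\le z^\pi$ whenever $z^\pi$ is $\nu$-finite. □

We fix this policy and set
$$\Gamma=\frac{\bar\eta-\eta^\star}{\bar\eta-\eta_0},\qquad \kappa=\frac{(\bar\eta-\eta^\star)^2}{w},\qquad f_0=h_0+W .$$

*2) Recursive stability.* The next result covers every improvement rule satisfying
$$(q_i)_{\pi_{i+1}}\le(q_i)_{\pi_i}.\tag{5}$$

**Theorem 1.** Suppose that (5) holds whenever $\pi_i$ is stabilizing. Then every $\pi_i$ is stabilizing, $\eta_{i+1}\le\eta_i$, and
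$$z_{i+1}\le1+M_{\pi_{i+1}}z_i\le z_i .\tag{6}$$
In particular, $t_i\le z_0$ and $0\le h_i+W\le\Gamma f_0$. □

Theorem 1 identifies the normalization under which the nearly decreasing functions of [6] become exactly decreasing.

*3) Near-optimality properties.* For $f\ge0$, let
$$\psi_f(i)=\mathbb E^{\pi^\star}_\nu[f(X_i);\tau>i].$$

**Theorem 2.** The iterates of Algorithm 1 satisfy
$$0\le z_i-z^\star\le M_\star^i(z_0-z^\star),\qquad \eta_i-\eta^\star\le\kappa\,\nu M_\star^i(z_0-z^\star).\tag{7}$$
Moreover, suppose that $\psi_{f_0}(i)$ is finite for all $i$.

1. If $\psi_{f_0}(i)\to0$, then $\eta_i\to\eta^\star$.
2. If $\psi_{f_0}(i)=O(i^{-r})$ with $r>0$, then $\eta_i-\eta^\star=O(i^{-r})$.
3. If $\psi_{f_0}$ decays geometrically, then so does $\eta_i-\eta^\star$. □

The first bound in (7) is the average-cost counterpart of [1, Theorem 2]. Only the initial policy and the optimal one enter it. The condition in item 1 holds if $\mu^\star(f_0)<\infty$, because $\sum_i\psi_{f_0}(i)=\nu(t^\star)\mu^\star(f_0)$. It also holds if $f_0\le C(h^\star+W)$, by (11) below.

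### E. Tightness: a counter-example to faster rates

Let $\mathcal X=\{1,2,\dots\}\cup\{\partial\}$, $\nu=\delta_1$ and $s\equiv1/2$. In the absence of regeneration, the dynamics are as follows:

- the action *go* moves $x$ to $x+1$ at no cost;
- the action *stop* moves $x$ to $\partial$, and its stage cost is $2^xG(x)$;
- the state $\partial$ stays fixed at no cost.

Given a positive, strictly decreasing function $R$ on $(0,\infty)$, set
$$G(x)=2^{-k}x\,R(2^k)\qquad\text{on the block }2^k\le x<2^{k+1}.$$
Let $\pi_0$ stop everywhere. SA1 holds, and SA2 holds with $W\equiv2\bar\eta$. The optimal policy always goes, so $\eta^\star=0$.

For a deterministic policy, let $y(x)$ be the first stopping state in $[x,\infty)$. Then $\eta=G(y(1))$ and $h(x)=2^xG(y(x))-2\eta$. Hence PI prefers *go* at $x$ exactly when $G(y(x+1))<G(x)$.

We claim that $\pi_i$ goes precisely at the last $\min\{i,2^k\}$ states of each block. Assume this for $i$. If $x+1$ is a stopping state in the block of $x$, then $G(x+1)>G(x)$ and $\pi_{i+1}$ stops at $x$. Otherwise $y(x+1)$ is the first state of a later block, so $G(y(x+1))<G(x)$ and $\pi_{i+1}$ goes. This proves the claim.

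Thus $\eta_i=R(2^k)$, where $2^k$ is the least power of two exceeding $i$. For $i\ge1$, we obtain
$$\eta_i-\eta^\star\ge R(2i),\qquad \psi_{f_0}(i)\le4R(i/2)+2^{1-i}\bar\eta .$$
Taking $R(u)=u^{-r}$ shows that item 2 of Theorem 2 is tight. Taking $R(u)=e^{-u}$ shows that item 3 cannot be improved to superlinear convergence. If $\inf R>0$, PI does not reach the optimal cost, so the condition in item 1 cannot be dropped.

## IV. Natural policy gradient

### A. The algorithm

> **Algorithm 2 (NPG).** Given step sizes $\beta_i>0$ and a policy with $\pi_0(a|x)>0$ for all $a\in A(x)$, repeat for $i=0,1,\dots$
> 1. *Evaluation:* compute $\eta_i$, $h_i$ and $q_i$.
> 2. *Improvement:* set $\pi_{i+1}(a|x)\propto\pi_i(a|x)\exp(-\beta_iq_i(x,a))$.

The step sizes may depend on $x$, but they need not.

### B. Recursive stability and near-optimality properties

Let $a^\star(x)$ be the action selected by $\pi^\star$, and set
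$$D_i(x)=-\log\pi_i(a^\star(x)|x),\qquad g_0=f_0+D_0/\beta_0 .$$

**Theorem 3.** For any step sizes, Algorithm 2 is well defined and the conclusions of Theorem 1 hold. Moreover:

1. If $\beta_{i+1}\ge\beta_i$ for all $i$, then
$$\sum_{i\ge0}(\eta_i-\eta^\star)\le\Gamma\,\mu^\star(g_0).\tag{8}$$
When $\mu^\star(g_0)<\infty$, the gap is thus at most $\Gamma\mu^\star(g_0)/(i+1)$, and it is $o(1/i)$. For $\eta_i\to\eta^\star$, it suffices that $\psi_{g_0}$ be finite and tend to zero.
2. If $\beta_{i+1}\ge\lambda\beta_i$ for all $i$ and some $\lambda>1$, and $\psi_{g_0}$ decays geometrically, then $\eta_i-\eta^\star$ decays geometrically. □

Theorem 3 places no upper bound on the step sizes, although $q_i$ is unbounded. It also involves no ratio between the invariant laws of different policies.

**Remark 2.** The exponent in item 1 is optimal. Let $P(x,a,\cdot)=\nu$ on $\{1,2,\dots\}$, with $\nu(x)\propto x^{-2}$, and let two actions cost $0$ and $2^{-x}$. For uniform $\pi_0$ and constant $\beta$,
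$$\eta_i-\eta^\star=\sum_x\frac{\nu(x)2^{-x}}{1+\exp(i\beta2^{-x})}.$$
The term $x=\lceil\log_2i\rceil$ alone is of order $1/(i\log^2i)$. □

## V. Queueing networks

### A. Model

The state $x\in\mathbb Z_{\ge0}^d$ lists the queue lengths, and $|x|=\sum_nx_n$. The cost is $c(x)=\sum_nc_nx_n$, with all $c_n>0$.

There are finitely many service modes $j$. Each has a finite set $\mathcal U_j\subset\mathbb Z_{\ge0}^d$, closed under decreasing coordinates, and every unit vector belongs to some $\mathcal U_j$. An action is a pair $a=(j,u)$, where $u\in\mathcal U_j$ lists the jobs put in service. We require $u\le x$, and $u\ne0$ unless $x=0$. Servers may therefore idle, but not all at once while jobs are present.

The next state is
$$X'=x-u+\zeta_j(u,\xi),\tag{9}$$
where the noise $\xi$ is i.i.d. over time. The vector $\zeta_j\in\mathbb Z_{\ge0}^d$ counts the new arrivals and those jobs of $u$ that remain in the network, at their new locations. Let $m(j,u)=\mathbb E\zeta_j(u,\xi)-u$.

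**Assumption 1.**

1. Each $\zeta_j$ is bounded, and is nondecreasing in $u$.
2. There is a vector $\phi$ of positive integers such that $\phi\cdot(\zeta_j(u,\xi)-u)\le-1$ with positive probability whenever $u\in\mathcal U_j\setminus\{0\}$.
3. Some convex combination of the vectors $m(j,u)$, $u\in\mathcal U_j$, has all its coordinates negative. □

Consider an open multiclass network with Poisson arrivals, exponential services, Markov routing and preemptive scheduling, after uniformization. Item 1 holds for it. Item 2 holds with $\phi_n$ the least number of services needed to exit from queue $n$. Item 3 says that every station has load below one. Subcritical input-queued switches and parallel-server systems also fit this description, when arrivals are bounded and have a positive probability of being absent.

We take $\nu=\delta_0$, and let $\tau$ be the return time to the empty state.

### B. Results

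The *back-pressure* policy [22] minimizes $x\cdot m(a)$ over $A(x)$. Its *softmax* version is $\pi(a|x)\propto\exp(-x\cdot m(a))$.

**Lemma 1.** Under Assumption 1, condition (1) holds for every $\bar\eta$ with a bounded $W$. Both back-pressure policies are stabilizing, and their relative value functions are at most $C(1+|x|^2)$. □

**Proposition 3.** Under Assumption 1, $\mathbb P_0^{\pi^\star}(\tau>k)$ decays geometrically in $k$. □

Proposition 3 is not a consequence of stability alone, since even a policy with a stable fluid model may fail to have exponential tails [23]. The proof uses optimality to compare neighboring states.

**Theorem 4.** Suppose Assumption 1 holds. Let $\pi_0$ be stabilizing, with $h_0$ bounded above by a polynomial. For NPG, assume also that $-\log\pi_0(a|x)$ is bounded by a polynomial in $x$. Then all iterates of both algorithms are stabilizing, and:

1. for PI, $\eta_i-\eta^\star$ decays geometrically;
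2. for NPG with any constant step size $\beta>0$, $\eta_i-\eta^\star=o(1/i)$;
3. for NPG with $\beta_i=\beta\lambda^i$, for any $\beta>0$ and $\lambda>1$, $\eta_i-\eta^\star$ decays geometrically. □

By Lemma 1, the softmax back-pressure policy always meets these conditions, and the back-pressure policy meets those for PI. No stability property of any other policy has to be checked, and the step sizes require no knowledge of the network.

## VI. Conclusion

Under detectability, average-cost PI and NPG are total-cost algorithms in different coordinates. This gave convergence rates from a single stabilizing policy, tight in general and geometric for PI on subcritical networks. Two limitations remain. The analysis assumes exact evaluation. Also, the constants involve $W$ and the emptying time, which can be exponentially large in the size of the network. We do not know whether polynomial constants are possible.

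## Appendix A. Proofs of Section III

### A. Proof of Proposition 1

Fix $\pi$ and omit it from the notation. Let $L=\sum_kQ^k\ell$, and define $t=\sum_kQ^k1$ whether or not $\pi$ is stabilizing. By (1), $\ell+\bar\eta+QW=c+W$. Hence, provided all the functions $Q^kW$ are finite,
$$\sum_{k<N}Q^k(\ell+\bar\eta)+Q^NW=W+\sum_{k<N}Q^kc.\tag{10}$$

If $\pi$ is stabilizing, then $QW\le W+c$ shows that all $Q^kW$ are finite, and (10) shows that $L$ is $\nu$-finite. Conversely, if $t+L$ is $\nu$-finite, then $Q^kW\le C_WQ^k(1+\ell)$ is finite and tends to zero. Letting $N\to\infty$ in (10) shows that $\pi$ is stabilizing.

So $\pi$ is stabilizing if and only if $t+L$ is $\nu$-finite, and then
$$h+W=L+(\bar\eta-\eta)t,\qquad w=\nu(L)+(\bar\eta-\eta)\nu(t).\tag{11}$$
Applied to $\pi_0$, this gives $w>0$.

The series $z$ in (2) satisfies $z=1+Mz$. By iteration, it lies below every nonnegative $z'$ with $z'\ge1+Mz'$.

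Suppose that $\pi$ is stabilizing and $\eta<\bar\eta$. Let $\tilde z=t+L/(\bar\eta-\eta)$. By (11), $\nu(\tilde z)=w/(\bar\eta-\eta)$, so
$$\tilde z=1+\ell\,\nu(\tilde z)/w+Q\tilde z=1+M\tilde z .$$
Hence $z\le\tilde z$, and $z$ is $\nu$-finite.

Conversely, suppose that $z$ is $\nu$-finite. Iterating $z=1+\ell\,\nu(z)/w+Qz$ gives
$$z\ge t+L\,\nu(z)/w .$$
Since $\nu(z)\ge1$, the policy is stabilizing. Integrating against $\nu$ and using (11), we get $\nu(z)(\bar\eta-\eta)\nu(t)/w\ge\nu(t)$. Thus $\eta<\bar\eta$ and $\nu(z)\ge w/(\bar\eta-\eta)$, and the last display yields $z\ge\tilde z$.

This proves the equivalence and (3). Identity (4) follows from (1) and (3), because $\nu(h)=0$ implies $Ph=Qh$. ■

### B. Proof of Proposition 2

Let $\eta^\star$ be the infimum of $\eta^\pi$ over stabilizing policies. Set $\Delta=\bar\eta-\eta^\star>0$, $y_0=0$ and
$$y_{n+1}=\min_a\big\{\min(\ell+\Delta,n+1)+Qy_n\big\}.$$
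Each $y_n$ is bounded, and the sequence increases to some $y$. Since $A$ is finite, $y=\min_a\{\ell+\Delta+Qy\}$.

If $z^\pi$ is $\nu$-finite, then $y\le L^\pi+\Delta t^\pi$ by induction on $n$. As $\Delta\ge\bar\eta-\eta^\pi$, this gives
$$y\le\Delta z^\pi.\tag{12}$$
Thus $y$ is finite. Integrating (12) and letting $\eta^\pi\to\eta^\star$ gives $\nu(y)\le w$.

Let $\pi^\star$ select the first minimizing action in the equation for $y$. Since $\nu(y)\le w$, we have $y/\Delta\ge1+M_\star(y/\Delta)$, whence $z^\star\le y/\Delta$. By Proposition 1, $\pi^\star$ is stabilizing and $w/(\bar\eta-\eta^{\pi^\star})\le w/\Delta$. Therefore $\eta^{\pi^\star}=\eta^\star$. With (12), we obtain $y=\Delta z^\star=h^\star+W$ and $\nu(y)=w$. Items 2 and 3 follow.

For item 1, let $\varepsilon_n=w-\nu(y_n)$, which decreases to zero. From $y_n\le\ell+\Delta+Qy_n$ we deduce, for every action,
$$y_n-W\le c-\eta^\star+\varepsilon_n+P(y_n-W).$$
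Summing along any history-dependent policy started at $x$ gives
$$\mathbb E\sum_{k<N}c(X_k,A_k)\ge N(\eta^\star-\varepsilon_n)-W(x)-\sup y_n .$$
Divide by $N$, and let $N\to\infty$ and then $n\to\infty$. ■

### C. Proof of Theorem 1

By SA1, SA2 and Proposition 1, $z_0$ is $\nu$-finite. Suppose that $z_i$ is $\nu$-finite. By (4) and (5),
$$1+M_{\pi_{i+1}}z_i\le1+M_{\pi_i}z_i=z_i .$$
Hence $z_{i+1}\le z_i$, and then $z_{i+1}=1+M_{\pi_{i+1}}z_{i+1}\le1+M_{\pi_{i+1}}z_i$. This is (6). The remaining claims follow from Proposition 1 and $\eta_i\ge\eta^\star$. ■

### D. Proof of Theorem 2

Let $e_i=z_i-z^\star$, which is nonnegative by Proposition 2. By (3),
$$\eta_i-\eta^\star=\frac{(\bar\eta-\eta_i)(\bar\eta-\eta^\star)}{w}\,\nu(e_i)\le\kappa\,\nu(e_i).\tag{13}$$
By (4), the policy $\pi_{i+1}$ minimizes $Mz_i$ at every state. So (6) gives $z_{i+1}\le1+M_\star z_i$. Subtracting $z^\star=1+M_\star z^\star$ yields $e_{i+1}\le M_\star e_i$, and (7) follows. Since $e_0\le f_0/(\bar\eta-\eta_0)$, items 1–3 follow from Lemma 2 in Appendix D. ■

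## Appendix B. Proof of Theorem 3

The telescoping argument below adapts [13]–[15]. The potential used for item 2 follows [15].

Suppose that $\pi_i$ has full support and $z_i\le z_0$. Then $Mz_i(x,a)\le z_0(x)/\pi_0(a|x)<\infty$, so $\pi_{i+1}$ is well defined and has full support. Set
$$\tilde q_i=1+Mz_i,\qquad b_i=\beta_i(\bar\eta-\eta_i).$$
By (4), $\pi_{i+1}=\pi_i\,e^{-b_i\tilde q_i}/Z_i$, where $Z_i=(e^{-b_i\tilde q_i})_{\pi_i}$. We have
$$b_i(\tilde q_i)_{\pi_{i+1}}\le-\log Z_i\le b_i(\tilde q_i)_{\pi_i}.\tag{14}$$
The first inequality is the nonnegativity of the relative entropy of $\pi_{i+1}$ with respect to $\pi_i$. The second is Jensen's inequality. Thus (5) holds, and Theorem 1 applies by induction.

Evaluating the update at $a^\star(x)$ gives $-\log Z_i=D_i-D_{i+1}+b_i(1+M_\star z_i)$. Combining this with (6) and (14), and subtracting $z^\star=1+M_\star z^\star$, we obtain
$$e_{i+1}+\frac{D_{i+1}}{b_i}\le M_\star e_i+\frac{D_i}{b_i}.\tag{15}$$
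Since $\eta_i$ is nonincreasing, $b_{i+1}/b_i\ge\beta_{i+1}/\beta_i$. Note also that $e_0+D_0/b_0\le g_0/(\bar\eta-\eta_0)$.

*Item 1.* Let $E_N=\sum_{i\le N}e_i$. As $b_i$ is nondecreasing and $D_i\ge0$, summing (15) gives
$$E_N\le e_0+D_0/b_0+M_\star E_{N-1}.$$
By induction on $N$ and (13),
$$\sum_{i\le N}(\eta_i-\eta^\star)\le\frac{\kappa}{\bar\eta-\eta_0}\sum_{k\le N}\nu M_\star^kg_0 .\tag{16}$$
Item 1 of Lemma 2 turns this into (8). The gaps are nonincreasing, so their summability gives the bound in $1/(i+1)$ and the $o(1/i)$ estimate. If $\psi_{g_0}$ is finite and tends to zero, then the right side of (16) is $o(N)$ by Lemma 2, and the gaps tend to zero.

*Item 2.* By Lemma 2, there is $\gamma\in[1/\lambda,1)$ such that the measure $\omega=\sum_k\gamma^{-k}\nu M_\star^k$ integrates $g_0$. It satisfies $\omega\ge\nu$ and $\omega M_\star\le\gamma\omega$. Let
$$\Phi_i=\omega\Big(e_i+\frac{D_i}{\gamma b_i}\Big),$$
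so that $\Phi_0<\infty$. Since $\gamma b_{i+1}\ge b_i$, inequality (15) gives
$$\Phi_{i+1}\le\omega\Big(e_{i+1}+\frac{D_{i+1}}{b_i}\Big)\le\gamma\,\omega(e_i)+\omega\Big(\frac{D_i}{b_i}\Big)=\gamma\Phi_i .$$
By (13), $\eta_i-\eta^\star\le\kappa\gamma^i\Phi_0$. ■

## Appendix C. Proofs of Section V

Let the integer $B\ge1$ bound all coordinates of $u$ and $\zeta_j$, and let $v=(B,\dots,B)$.

### A. Proof of Lemma 1

Let $p>0$ be the least of the probabilities in item 2 of Assumption 1, and let $\rho=p/2$. Set $W_1(0)=2$, and $W_1(x)=1-\rho^{\phi\cdot x}$ for $x\neq0$. Then $QW_1=1-\mathbb E\rho^{\phi\cdot X'}$. For $x\ne0$, we have $\mathbb E\rho^{\phi\cdot X'}\ge p\rho^{\phi\cdot x-1}=2\rho^{\phi\cdot x}$. Hence, for every state including $0$ and every action,
$$W_1-QW_1\ge\rho^{\phi\cdot x}.\tag{17}$$
Since $\{c<\bar\eta\}$ is finite, a large multiple of $W_1$ satisfies (1).

By item 3 of Assumption 1, there is $\delta>0$ such that for each $x$ some pair $(j,u)$ satisfies $x\cdot m(j,u)\le-\delta|x|$. Let $u'=u\wedge x$. Monotonicity gives $m(j,u')\le m(j,u)+u-u'$. The vector $u-u'$ is supported on coordinates with $x_n<B$, so
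$$x\cdot m(j,u')\le-\delta|x|+dB^2 .$$
If $|x|>dB^2/\delta$, this is negative. As $m(j,0)\ge0$, it follows that $u'\ne0$, so $(j,u')\in A(x)$. Therefore, for all $x$,
$$\min_{a\in A(x)}x\cdot m(a)\le-\delta|x|+C .$$
The softmax average of $x\cdot m(a)$ exceeds this minimum by at most $\log|A|$.

Under either policy, $V(x)=\sum_nx_n^2$ thus satisfies $Q_\pi V\le V-2\delta|x|+C$. By (17), the function $U=V+C_1W_1$ satisfies $U-Q_\pi U\ge\delta(1+|x|)$ when $C_1$ is large. Summing gives $\sum_kQ_\pi^k(1+|\cdot|)\le U/\delta$, which proves both claims. ■

### B. Proof of Proposition 3

We may choose $\bar\eta$ larger than both $\eta_0$ and the cost of back-pressure. Trajectories in this proof follow $\pi^\star$. Let $H(0)=0$, and for $x\ne0$ let
$$H(x)=\mathbb E_x\sum_{k<\tau}c(X_k)=h^\star(x)+\eta^\star t^\star(x).$$

*Step 1: growth of $H$ and $t^\star$.* By item 3 of Proposition 2 and Lemma 1, $z^\star\le C(1+|x|^2)$. By (3), the same bound holds for $H$ and $h^\star$. One step lowers $|X_k|$ by at most $dB$, so the state spends at least $|x|/(2dB)$ steps at or above the level $|x|/2$. Thus
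$$C^{-1}|x|^2\le H(x)\le C|x|^2 .\tag{18}$$
For $x\neq0$, we have $\mathbb EH(X')=H(x)-c(x)$. Jensen's inequality and (18) give, for some $\sigma>0$,
$$\mathbb E\sqrt{H(X')}\le\sqrt{H(x)}-\frac{c(x)}{2\sqrt{H(x)}}\le\sqrt{H(x)}-\sigma .\tag{19}$$
Summing (19) up to $\tau$ yields $t^\star(x)\le C|x|$ for $x\ne0$.

*Step 2: comparison of neighboring states.* Let
$$F(x)=\max\{h^\star(y):0\le y\le x+v\},$$
which is nonnegative because $h^\star(0)=0$. We claim that, for $x\ne0$,
$$F(x)\le c(x)+c(v)+\mathbb EF(X').\tag{20}$$
Let $(j,u)$ be the optimal action at $x$, let $y$ attain the maximum, and set $u'=u\wedge y$. Since $u\le x$, we have $y-u'=(y-u)^+\le x+v-u$.

If $u'=0$, then $y\le X'+v$. Hence $F(x)=h^\star(y)\le F(X')$ almost surely, and (20) holds.

If $u'\ne0$, then $(j,u')\in A(y)$. Driven by the same noise, this action leads from $y$ to
$$Y'=y-u'+\zeta_j(u',\xi)\le X'+v,$$
by monotonicity. Item 2 of Proposition 2 and $\eta^\star\ge0$ now give
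$$h^\star(y)\le c(y)+\mathbb Eh^\star(Y')\le c(x)+c(v)+\mathbb EF(X').$$
This proves (20).

Iterate (20) up to time $\min\{\tau,N\}$. Away from $0$ we have $F\le CH$, and $\mathbb E_x[H(X_N);\tau>N]\to0$ because it is the tail of the series defining $H$. Therefore
$$F(x)\le H(x)+c(v)t^\star(x)+F(0),\qquad x\ne0 .$$
Together with Step 1, this gives
$$H(y)\le H(x)+C(1+|x|)\qquad\text{whenever }0\le y\le x+v .\tag{21}$$
The case $x=0$ is included, since it concerns finitely many $y$.

*Step 3: exponential moments.* By (9), $X'\le x+v$ and $x\le X'+v$. So (21) gives $|H(X')-H(x)|\le C|x|$ for $x\ne0$. By (18), the increment $I=\sqrt{H(X')}-\sqrt{H(x)}$ is then bounded by a constant $C_2$. By (19), $\mathbb EI\le-\sigma$. As in [24], for small $\varepsilon>0$,
$$\mathbb Ee^{\varepsilon I}\le1-\varepsilon\sigma+\varepsilon^2C_2^2=:\theta<1 .$$
Hence $\mathbb P_x(\tau>k)\le\theta^ke^{\varepsilon\sqrt{H(x)}}$ for $x\neq0$. From $0$, the first step leads into a finite set, and the result follows. ■

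### C. Proof of Theorem 4

SA2 holds by Lemma 1. The functions $f_0$ and, for NPG, $g_0$ are bounded by polynomials. Starting from $0$, we have $|X_k|\le dBk$. By Proposition 3, $\psi_{f_0}$ and $\psi_{g_0}$ therefore decay geometrically. In particular, $\mu^\star(g_0)<\infty$. Apply Theorems 1–3. ■

## Appendix D. Technical lemma

**Lemma 2.** Let $f\ge f_0$ and $\varrho(i)=\nu M_\star^if$. Then:

1. $\sum_i\varrho(i)=w\,\mu^\star(f)/(\bar\eta-\eta^\star)$;
2. if $\psi_f$ is finite and tends to zero, is finite and $O(i^{-r})$, or decays geometrically, then $\varrho$ has the same property. □

*Proof.* Let $p_n=\nu Q_\star^{n-1}\ell_\star/w$ for $n\ge1$. Expand $M_\star^i$ according to the first occurrence of the rank-one term in (2). This gives the renewal equation
$$\varrho(i)=\psi_f(i)+\sum_{n=1}^ip_n\,\varrho(i-n).$$
By (11),
$$\alpha:=\sum_np_n=1-\frac{(\bar\eta-\eta^\star)\,\nu(t^\star)}{w}<1 .$$
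If $\alpha=0$, then $\varrho=\psi_f$ and both items follow at once. Otherwise, let $S_k$ be the sum of $k$ independent variables with law $p_n/\alpha$. Then
$$\varrho(i)=\sum_{k\ge0}\alpha^k\,\mathbb E[\psi_f(i-S_k);S_k\le i].\tag{22}$$
Summing over $i$ gives $\sum_i\varrho(i)=\nu(t^\star)\mu^\star(f)/(1-\alpha)$, which is item 1.

If $\psi_f$ is finite and tends to zero, then (22) and dominated convergence give $\varrho(i)\to0$.

For the rates, (11) and item 3 of Proposition 2 give $L^\star\le h^\star+W\le\Gamma f$. Hence
$$\sum_{n>i}p_n=\nu Q_\star^iL^\star/w\le\Gamma\psi_f(i)/w .\tag{23}$$

Suppose that $\psi_f(i)\le C(1+i)^{-r}$. By (23), for $i,k\ge1$,
$$\mathbb P(S_k>i/2)\le k\,\mathbb P\big(S_1>i/(2k)\big)\le Ck^{1+r}i^{-r}.$$
Splitting on the event $\{S_k\le i/2\}$, the expectation in (22) is at most $C(1+k^{1+r})i^{-r}$. Summing against $\alpha^k$ proves $\varrho(i)=O(i^{-r})$.

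Finally, suppose that $\psi_f$ decays geometrically. By (23), so does $p_n$. For $\gamma<1$ close to one, we then have $\sum_np_n\gamma^{-n}<1$ and $\sum_i\gamma^{-i}\psi_f(i)<\infty$. By (22), $\sum_i\gamma^{-i}\varrho(i)<\infty$. ■

## References

[1] M. Granzotto, O. Lindamulage De Silva, R. Postoyan, D. Nešić and Z.-P. Jiang. Policy iteration: for want of recursive feasibility, all is not lost. arXiv:2210.14459, 2022.

[2] R. A. Howard. *Dynamic Programming and Markov Processes*. MIT Press, 1960.

[3] S. Kakade. A natural policy gradient. *Advances in Neural Information Processing Systems*, 2001.

[4] J. G. Dai and M. Gluzman. Queueing network controls via deep reinforcement learning. *Stochastic Systems*, 12, 2022.

[5] A. N. Rybko and A. L. Stolyar. Ergodicity of stochastic processes describing the operation of open queueing networks. *Problems Inform. Transmission*, 28, 1992.

[6] S. P. Meyn. The policy iteration algorithm for average reward Markov decision processes with general state space. *IEEE Trans. Automat. Control*, 42, 1997.

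[7] I. Grosof, S. T. Maguluri and R. Srikant. Convergence for natural policy gradient on infinite-state queueing MDPs. arXiv:2402.05274, 2024.

[8] A. Arapostathis, V. S. Borkar and K. S. Kumar. Convergence of the relative value iteration for the ergodic control problem of nondegenerate diffusions under near-monotone costs. *SIAM J. Control Optim.*, 52, 2014.

[9] O. Hernández-Lerma and J. B. Lasserre. Policy iteration for average cost Markov control processes on Borel spaces. *Acta Appl. Math.*, 47, 1997.

[10] M. Akian and S. Gaubert. Policy iteration for perfect information stochastic mean payoff games with bounded first return times is strongly polynomial. arXiv:1310.4953, 2013.

[11] E. A. Feinberg and J. Huang. On the reduction of total-cost and average-cost MDPs to discounted MDPs. *Naval Research Logistics*, 66, 2019.

[12] H. Zhong and Y. Ye. Policy iteration is not polynomial for deterministic Markov decision processes: the price of algorithmic anarchy. arXiv:2609.40147, 2026.

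[13] A. Agarwal, S. M. Kakade, J. D. Lee and G. Mahajan. On the theory of policy gradient methods: optimality, approximation, and distribution shift. *J. Mach. Learn. Res.*, 22, 2021.

[14] G. Lan. Policy mirror descent for reinforcement learning: linear convergence, new sampling complexity, and generalized problem classes. *Math. Program.*, 198, 2023.

[15] L. Xiao. On the convergence rates of policy gradient methods. *J. Mach. Learn. Res.*, 23, 2022.

[16] J. Lee and E. K. Ryu. Policy gradient algorithms in average-reward multichain MDPs. arXiv:2602.18003, 2026.

[17] E. Arda and A. Eryilmaz. Sharp convergence and sample complexity of policy mirror descent for average-reward MDPs. arXiv:2610.04117, 2026.

[18] A. Gupta and A. Mahajan. Operator-theoretic foundations and policy gradient methods for general MDPs with unbounded costs. arXiv:2603.17875, 2026.

[19] Y. Murthy, I. Grosof, S. T. Maguluri and R. Srikant. Performance of NPG in countable state-space average-cost RL. arXiv:2405.20467, 2024.

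[20] S. P. Meyn and R. L. Tweedie. *Markov Chains and Stochastic Stability*, 2nd ed. Cambridge University Press, 2009.

[21] G. Grimm, M. J. Messina, S. E. Tuna and A. R. Teel. Model predictive control: for want of a local control Lyapunov function, all is not lost. *IEEE Trans. Automat. Control*, 50, 2005.

[22] L. Tassiulas and A. Ephremides. Stability properties of constrained queueing systems and scheduling policies for maximum throughput in multihop radio networks. *IEEE Trans. Automat. Control*, 37, 1992.

[23] D. Gamarnik and S. Meyn. On exponential ergodicity of multiclass queueing networks. *Queueing Systems*, 65, 2010.

[24] B. Hajek. Hitting-time and occupation-time bounds implied by drift analysis with applications. *Adv. Appl. Probab.*, 14, 1982.
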